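\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[hang]{\bfseries\filcenter\large}{\thesection.}{1ex}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof\ }: }%
{\mbox{}\hfill$\Box$\par\vspace{2mm}}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\title{Exponentiability of quantaloid-enriched functors\\
by means of one pushout}
\author{Claude}
\date{Autonomous unpublished manuscript}

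\begin{document}

\maketitle

\begin{quote}{\small
\textbf{Abstract.} We give a short, self-contained proof of the theorem
of Clementino, Hofmann and Stubbe which describes, by two equations, the
exponentiable functors between categories enriched in a small
quantaloid. When the equations hold, the exponentials can be written
down directly. Conversely, both equations are instances of a single
formula, obtained by pulling back one pushout square and reading off one
hom-arrow.
\\
\textbf{Keywords:} quantaloid, enriched category, exponentiable functor,
pushout.
\\
\textbf{MSC 2020 Classification:} 06F07, 18A30, 18D15, 18D20
}\end{quote}

\section{Introduction}\label{intro}
The exponentiable functors between small categories were determined by
J.~Giraud [1964] and F.~Conduch\'e [1972]. For categories enriched in a
quantale (symmetric, integral, and with a locale as underlying lattice)
this was done by M.~M.~Clementino and D.~Hofmann [2006]. Together with
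I.~Stubbe they then settled the case of an arbitrary small quantaloid
$\Q$ [Clementino, Hofmann and Stubbe, 2009]; see [Stubbe and Yu, 2025]
for a recent application. The purpose of this note is to give a simpler
proof of their theorem, which reads as follows.
\begin{theorem}\label{main}
Let $\Q$ be a small quantaloid and $F\colon\bbA\to\bbB$ a morphism in
$\Cat(\Q)$. For $F$ to be exponentiable, that is, for
\[-\times F\colon\Cat(\Q)/\bbB\longrightarrow\Cat(\Q)/\bbB\]
to be a left adjoint, it is necessary and sufficient that:
\begin{enumerate}
\item\label{c1} whenever $a,a'\in\bbA$ and $(f_i)_{i\in I}$ is a family
of arrows below $\bbB(Fa',Fa)$,
\[\Big(\bigvee_i f_i\Big)\wedge\bbA(a',a)
=\bigvee_i\Big(f_i\wedge\bbA(a',a)\Big);\]
\item\label{c2} whenever $a,a''\in\bbA$, $b'\in\bbB$, $f\leq\bbB(b',Fa)$
and $g\leq\bbB(Fa'',b')$,
\[(g\circ f)\wedge\bbA(a'',a)
=\bigvee_{a'\in F\inv b'}
\big(g\wedge\bbA(a'',a')\big)\circ\big(f\wedge\bbA(a',a)\big).\]
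\end{enumerate}
\end{theorem}

The original proof is the only one we know of in this generality. It
recasts the two conditions in terms of adjunctions involving lattices of
distributors, relates these adjunctions to partial products, and
concludes with results of S.~Niefield [1982] and of R.~Dyckhoff and
W.~Tholen [1987]. Its delicate half is necessity: distributors are
represented by co-spans, hom-arrows of the associated partial products
are identified, and the outcome is shown not to depend on the co-span.
For exponentiable metric spaces, where \ref{main}--\ref{c1} is
automatic, there is a shorter argument, given by D.~Hofmann and
R.~Prezado [2026] after [Clementino and Hofmann, 2006]. It too must first
identify the points and the distances of the exponential, whose triangle
inequality is then tested on three suitable maps.

The proof of necessity below never looks inside an exponential. It uses
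only that a left adjoint preserves pushouts, and it obtains the two
conditions from one computation. Neither half of our proof involves
distributors or partial products, or depends on any of the works cited.

Several ingredients are borrowed. The exponential in section \ref{exp},
where we prove sufficiency, is the partial product of [Clementino,
Hofmann and Stubbe, 2009], built directly in the slice. In section
\ref{push}, where we prove necessity, the formula in \ref{glue} is the
familiar one for an amalgam of metric spaces, and the auxiliary category
in its proof is a variant of the one that ends the original proof.
Testing exponentiability on the pushout that glues two arrows into a
triangle is a classical idea for ordinary categories; for its use in
other settings see [Niefield, 2012], [Ayala and Francis, 2020] and
[Fujii and Lack, 2026]. What we add is to give the triangle \emph{a
whole family of middle vertices}. It is then still the pushout of two
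full subcategories, but its long edge is now a supremum of composites,
so that it detects the infinitary law \ref{main}--\ref{c1} along with
\ref{main}--\ref{c2}.

\section{Preliminaries}\label{prelim}
Our conventions are those of [Stubbe, 2005]. A small quantaloid $\Q$ is
a small category whose hom-sets are complete lattices and whose
composition preserves suprema in each variable; bottom elements are
written $0$. A $\Q$-category $\bbX$ consists of a set $\bbX_0$ of
objects, a type $tx\in\Q_0$ for each object $x$, and hom-arrows
$\bbX(x',x)\colon tx\to tx'$ in $\Q$, subject to the identity and
composition inequalities
\[1_{tx}\leq\bbX(x,x),\qquad
\bbX(x'',x')\circ\bbX(x',x)\leq\bbX(x'',x).\]
A functor $K\colon\bbX\to\bbY$ is a type-preserving map
$\bbX_0\to\bbY_0$ such that $\bbX(x',x)\leq\bbY(Kx',Kx)$ for all $x,x'$.
This defines the category $\Cat(\Q)$.

From now on $F\colon\bbA\to\bbB$ is a fixed functor. An object of
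$\Cat(\Q)/\bbB$ is called a $\Q$-category \emph{over $\bbB$}, and its
functor to $\bbB$ is written $x\mapsto|x|$. A map $K$ between
object-sets is \emph{over $\bbB$} if $|Kx|=|x|$ for all $x$; it then
preserves types. The functor $-\times F$ sends $\bbX$ to the pullback
$\bbX\times_\bbB\bbA$, given by:
\begin{itemize}
\item objects: the pairs $(x,a)$ with $|x|=Fa$, where $|(x,a)|=Fa$,
\item hom-arrows:
$(\bbX\times_\bbB\bbA)((x',a'),(x,a))=\bbX(x',x)\wedge\bbA(a',a)$,
\end{itemize}
and it sends a functor $K$ over $\bbB$ to $(x,a)\mapsto(Kx,a)$. Index
sets and fibres are allowed to be empty throughout.

\section{Exponentials}\label{exp}
This section proves the sufficiency in \ref{main}. Given a $\Q$-category
$\bbC$ over $\bbB$, let $S$ be the set of pairs $(b,H)$ in which
$b\in\bbB$ and $H\colon F\inv b\to\{c\in\bbC_0\mid |c|=b\}$ is any map;
put $|(b,H)|=b$. Call an arrow $f\leq\bbB(b',b)$ \emph{admissible} from
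$(b,H)$ to $(b',H')$ when
\[f\wedge\bbA(a',a)\leq\bbC(H'a',Ha)
\quad\text{for all $a\in F\inv b$ and $a'\in F\inv b'$.}\]
An arrow below an admissible one is again admissible. The two conditions
in the theorem serve to make admissible arrows closed under suprema and
under composition.

\begin{lemma}\label{suff}
Conditions \ref{main}--\ref{c1} and \ref{main}--\ref{c2} imply that $F$
is exponentiable.
\end{lemma}
\begin{proof}
Let $\bbC$ and $S$ be as above. By \ref{main}--\ref{c1}, the supremum of
all admissible arrows from $(b,H)$ to $(b',H')$ is admissible. If $f$ is
admissible from $(b,H)$ to $(b',H')$, and $g$ from $(b',H')$ to
$(b'',H'')$, then $g\circ f\leq\bbB(b'',b)$, and \ref{main}--\ref{c2}
gives
\[(g\circ f)\wedge\bbA(a'',a)
\leq\bigvee_{a'\in F\inv b'}\bbC(H''a'',H'a')\circ\bbC(H'a',Ha)
\leq\bbC(H''a'',Ha)\]
for all $a\in F\inv b$ and $a''\in F\inv b''$; so $g\circ f$ is
admissible. We therefore obtain a $\Q$-category $\bbE$ over $\bbB$ by
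taking:
\begin{itemize}
\item objects: those $(b,H)\in S$ for which $1_{tb}$ is admissible from
$(b,H)$ to itself, with $t(b,H)=tb$,
\item hom-arrows: $\bbE(e',e)=$ the largest admissible arrow from $e$ to
$e'$.
\end{itemize}
The arrows below $\bbE(e',e)$ are exactly the admissible ones from $e$
to $e'$.

For any $\bbX$ over $\bbB$, the rule $\overline{K}x=(|x|,K(x,-))$ is a
bijection, natural in $\bbX$, between maps
$K\colon(\bbX\times_\bbB\bbA)_0\to\bbC_0$ over $\bbB$ and maps
$\overline{K}\colon\bbX_0\to S$ over $\bbB$. The inequalities
\[\bbX(x',x)\wedge\bbA(a',a)\leq\bbC(K(x',a'),K(x,a))\]
that make $K$ a functor state precisely that each $\bbX(x',x)$ is
admissible from $\overline{K}x$ to $\overline{K}x'$. As
$1_{tx}\leq\bbX(x,x)$, they force $\overline{K}x\in\bbE_0$. Hence $K$ is
a functor if and only if $\overline{K}$ is a functor from $\bbX$ to
$\bbE$. Thus $\bbC\mapsto\bbE$ provides a right adjoint to $-\times F$.
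\end{proof}

\section{Pushouts}\label{push}
We turn to the necessity in \ref{main}. Let $\bbY$ be a $\Q$-category
over $\bbB$, with full subcategories $\bbU$ and $\bbV$. We say that
$\bbY$ is \emph{glued from} $\bbU$ and $\bbV$ if
$\bbY_0=\bbU_0\cup\bbV_0$ and the square of inclusions in figure
\ref{fig} is a pushout in $\Cat(\Q)/\bbB$. Given the first requirement,
the second just says that, for any $\bbZ$ over $\bbB$, a map
$\bbY_0\to\bbZ_0$ over $\bbB$ is a functor as soon as its restrictions
to $\bbU$ and to $\bbV$ are.
\begin{figure}[ht]
\[\vcenter{\xymatrix@=7ex{
\bbU\cap\bbV\ar[r]\ar[d] & \bbV\ar[d]\\
\bbU\ar[r] & \bbY}}
\qquad\qquad
\vcenter{\xymatrix@R=2ex@C=10ex{
 & i\ar[dr]^{g_i} & \\
p\ar[ur]^{f_i}\ar[dr]_{f_j} & {\vdots} & q\\
 & j\ar[ur]_{g_j} & }}\]
\caption{a square of inclusions, and the arrows generating $\bbX$ in
\ref{nec}}\label{fig}
\end{figure}

\begin{lemma}\label{glue}
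If $\bbY$ is glued from $\bbU$ and $\bbV$, then for all $u\in\bbU$ and
$v\in\bbV$,
\[\bbY(v,u)=\bigvee_{w\in\bbU\cap\bbV}\bbY(v,w)\circ\bbY(w,u).\]
\end{lemma}
\begin{proof}
Write $R(v,u)$ for the right hand side. Then $R(v,u)\leq\bbY(v,u)$, with
equality if $u$ or $v$ lies in $\bbU\cap\bbV$ (take that object for
$w$). Define $\bbZ$ by:
\begin{itemize}
\item objects: those of $\bbY$, with the same types and the same images
in $\bbB$,
\item hom-arrows: $\bbZ(y',y)=R(y',y)$ if $y\in\bbU$ and $y'\in\bbV$,
and $\bbZ(y',y)=\bbY(y',y)$ otherwise.
\end{itemize}
So $\bbZ(y',y)\leq\bbY(y',y)$, with equality when $y,y'$ are both in
$\bbU$ or both in $\bbV$. Hence $\bbZ$ inherits from $\bbY$ the identity
inequalities, and also the composition inequality for $y,y',y''$, except
possibly when $y\in\bbU$ and $y''\in\bbV$. In that case
\[\bbZ(y'',y')\circ\bbZ(y',y)=
\begin{cases}
\bigvee_w\bbY(y'',w)\circ\bbY(w,y')\circ\bbY(y',y)
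 & \text{if }y'\in\bbU,\\[1ex]
\bigvee_w\bbY(y'',y')\circ\bbY(y',w)\circ\bbY(w,y)
 & \text{if }y'\in\bbV,
\end{cases}\]
with $w$ ranging over $\bbU\cap\bbV$, and both suprema are below
$R(y'',y)=\bbZ(y'',y)$. Thus $\bbZ$ is a $\Q$-category over $\bbB$. The
identity map $\bbY_0\to\bbZ_0$ is a functor on $\bbU$ and on $\bbV$,
hence on $\bbY$; and this gives $\bbY(v,u)\leq R(v,u)$.
\end{proof}

\begin{lemma}\label{nec}
An exponentiable $F$ satisfies \ref{main}--\ref{c1} and
\ref{main}--\ref{c2}.
\end{lemma}
\begin{proof}
Take $a,a''\in\bbA$ and, for each $i$ in a set $I$, an object
$b_i\in\bbB$ and arrows $f_i\leq\bbB(b_i,Fa)$ and
$g_i\leq\bbB(Fa'',b_i)$. Define $\bbX$ (see figure \ref{fig}) by:
\begin{itemize}
\item objects: $\bbX_0=\{p\}\uplus I\uplus\{q\}$, with $|p|=Fa$,
$|i|=b_i$, $|q|=Fa''$ and $tx=t|x|$,
\item hom-arrows: $\bbX(i,p)=f_i$, $\bbX(q,i)=g_i$,
$\bbX(q,p)=\bigvee_i g_i\circ f_i$ and $\bbX(x,x)=1_{tx}$, the remaining
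ones being $0$.
\end{itemize}
The only composites in which no factor is an identity or $0$ are among
the $g_i\circ f_i$, and
$g_i\circ f_i\leq\bbX(q,p)\leq\bbB(Fa'',Fa)$; so $\bbX$ is a
$\Q$-category over $\bbB$. It is glued from its full subcategories
$\bbU$ on $\{p\}\uplus I$ and $\bbV$ on $I\uplus\{q\}$. Indeed, if
$K\colon\bbX_0\to\bbZ_0$ is a functor on both, then, as $\bbX(p,q)=0$,
the one inequality left to check is
\[\bbX(q,p)=\bigvee_i g_i\circ f_i
\leq\bigvee_i\bbZ(Kq,Ki)\circ\bbZ(Ki,Kp)\leq\bbZ(Kq,Kp).\]

Being a left adjoint, $-\times F$ preserves this pushout. So
$\bbX\times_\bbB\bbA$ is glued from its full subcategories
$\bbU\times_\bbB\bbA$ and $\bbV\times_\bbB\bbA$, whose intersection
$(\bbU\cap\bbV)\times_\bbB\bbA$ consists of the pairs $(i,a')$ with
$Fa'=b_i$. For $u=(p,a)$ and $v=(q,a'')$, the formula in \ref{glue}
reads
\begin{equation}\label{key}
\Big(\bigvee_i g_i\circ f_i\Big)\wedge\bbA(a'',a)
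=\bigvee_i\ \bigvee_{a'\in F\inv b_i}
\big(g_i\wedge\bbA(a'',a')\big)\circ\big(f_i\wedge\bbA(a',a)\big).
\end{equation}
When $I$ is a singleton, this is \ref{main}--\ref{c2}. Consequently, for
any $I$, the inner supremum on the right of \eqref{key} equals
$(g_i\circ f_i)\wedge\bbA(a'',a)$. Choosing $b_i=Fa''$ and
$g_i=1_{ta''}$ for all $i$ now turns \eqref{key} into
\ref{main}--\ref{c1} for the objects $a$ and $a''$.
\end{proof}

Lemmas \ref{suff} and \ref{nec} together prove Theorem \ref{main}. Since
exponentiability entered the proof of \ref{nec} only through the
preservation of a pushout, they also show that $F$ is exponentiable as
soon as $-\times F$ preserves pushouts of pairs of full embeddings.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}%
\setlength{\itemsep}{0pt}}
\item D. Ayala and J. Francis [2020], Fibrations of $\infty$-categories,
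\textit{Higher Structures} \textbf{4}; arXiv:1702.02681.
\item M. M. Clementino and D. Hofmann [2006], Exponentiation in
$\mathcal{V}$-categories, \textit{Topology Appl.} \textbf{153},
3113--3128.
\item M. M. Clementino, D. Hofmann and I. Stubbe [2009], Exponentiable
functors between quantaloid-enriched categories, \textit{Appl. Categ.
Structures} \textbf{17}, 91--101; arXiv:math/0604569.
\item F. Conduch\'e [1972], Au sujet de l'existence d'adjoints \`a
droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des
cat\'egories, \textit{C. R. Acad. Sci. Paris} \textbf{275}, A891--A894.
\item R. Dyckhoff and W. Tholen [1987], Exponentiable morphisms, partial
products and pullback complements, \textit{J. Pure Appl. Algebra}
\textbf{49}, 103--116.
\item S. Fujii and S. Lack [2026], A Giraud--Conduch\'e condition for
generalized multicategories, arXiv:2612.27887.
\item J. Giraud [1964], M\'ethode de la descente, \textit{M\'em. Soc.
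Math. France} \textbf{2}.
\item D. Hofmann and R. Prezado [2026], Compact metric spaces as
exponentiable metric compact Hausdorff spaces, arXiv:2611.10935.
\item S. Niefield [1982], Cartesianness: topological spaces, uniform
spaces, and affine schemes, \textit{J. Pure Appl. Algebra} \textbf{23},
147--167.
\item S. Niefield [2012], Exponentiability via double categories,
\textit{Theory Appl. Categ.} \textbf{27}; arXiv:1112.1317.
\item I. Stubbe [2005], Categorical structures enriched in a quantaloid:
categories, distributors and functors, \textit{Theory Appl. Categ.}
\textbf{14}, 1--45.
\item I. Stubbe and J. Yu [2025], When is $\Cat(\Q)$ cartesian closed?,
arXiv:2501.03942.
\end{list}}

\end{document}
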